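# $\mathbb A^1$-coverings: classification without base points and a complete geometric lifting criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Giustetto and Wittich classified higher $\mathbb A^1$-coverings under two hypotheses on $\pi_0^{\mathbb A^1}$, disproved a lifting criterion proposed by Morel, and asked whether a larger geometric class of test maps works. We remove both hypotheses from the classification, over every base scheme. We answer the question with an explicit class of singular affine test schemes, which also gives a formula for the motivic localization. We show that no class of morphisms of smooth schemes can serve instead, over any field. Finally, we prove Morel's original criterion for proper schemes in characteristic zero.

## 1. Introduction

Let $\mathcal T$ be the $\infty$-topos of Nisnevich sheaves on $\mathrm{Sm}_S$. Every $S$-scheme, smooth or not, defines an object of $\mathcal T$. We call $\mathbb A^1$-invariant sheaves *local*, and write $\eta:B\to LB$ for the motivic localization.

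An *$\mathbb A^1$-fibration* is a map right orthogonal to all $\mathbb A^1$-equivalences. An *$\mathbb A^1$-$n$-covering* is an $n$-truncated $\mathbb A^1$-fibration, and those over $B$ form a category $n\text{-}\mathrm{Cov}_{\mathbb A^1}(B)$. For $n=0$ we say *$\mathbb A^1$-covering*. Morphisms of schemes are always $0$-truncated.

### Previous results

**Classification.** Morel [Mo, Remark 7.10] and Asok–Doran [AD, Theorem 3.16] classified $\mathbb A^1$-coverings of pointed $\mathbb A^1$-connected spaces over a field. Maity [Ma1] treated all $n$ for such spaces over a perfect field.

The most general result I know is due to Giustetto and Wittich [GW, §3.1], building on Constantin [Co]. Over any base, they identify $\mathbb A^1$-$n$-coverings of $B$ with local $n$-truncated modules over $\tau_{\le n}\Omega_sLB$. They assume that

1. $LB\to\pi_0^{\mathbb A^1}B$ has a section $s$, and
2. $\pi_0^{\mathbb A^1}B$ is local.

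They leave open the unpointed version suggested by Morel. Hypothesis 2 can fail [Ay], and hypothesis 1 already fails for conics (Example 3.1).

**Recognition.** Morel [Mo, Remark 7.3] asked whether a morphism of smooth schemes is an $\mathbb A^1$-covering as soon as it is right orthogonal to all zero sections $U\to\mathbb A^1_U$. Using a construction of Balwe–Hogadi–Sawant [BHS], Giustetto and Wittich [GW, §3.2] found a counterexample $\operatorname{Spec}\mathbb C\to T$. They ask whether some larger class of $\mathbb A^1$-equivalences of geometric nature detects $\mathbb A^1$-coverings.

### New results

For $Y\in\mathcal T$, let $\mathcal I_n(Y)\subset\mathcal T_{/Y}$ consist of the $n$-truncated maps right orthogonal to all projections $\mathbb A^1_U\to U$. For $U$ smooth, $\mathcal I_n(U)$ is the category of $n$-truncated $\mathbb A^1$-invariant sheaves on the site $(\mathrm{Sm}_S)_{/U}$. A *module* over a groupoid object $G_\bullet$ is a cartesian map $M_\bullet\to G_\bullet$. Its underlying sheaf is $M_0$.

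**Theorem A.** *Let $S$ be any scheme, $B\in\mathcal T$, and $0\le n\le\infty$. Let $\Pi=\tau_{\le n+1}LB$ be the $\mathbb A^1$-fundamental $(n+1)$-groupoid of $B$.*

*(a) Coverings are the representations of $\Pi$ in $\mathbb A^1$-invariant sheaves:*
$$n\text{-}\mathrm{Cov}_{\mathbb A^1}(B)\simeq \lim_{U\in(\mathrm{Sm}_S)_{/\Pi}^{\rm op}}\mathcal I_n(U).$$

*(b) There exist a local sheaf of sets $P$ and a map $s:P\to LB$ that is an epimorphism onto $\pi_0^{\mathbb A^1}B$. If $S$ is reduced, $P$ can be taken to be a disjoint union of smooth schemes.*

*(c) For every pair $(P,s)$ as in (b), the functor $E\mapsto P\times_{LB}LE$ identifies $n\text{-}\mathrm{Cov}_{\mathbb A^1}(B)$ with the modules over the groupoid*
$$\tau_{\le n}(P\times_{LB}P)\rightrightarrows P$$
*whose underlying sheaf is local and $n$-truncated.*

The theorem of [GW] is the case of (c) where $P=\pi_0^{\mathbb A^1}B$ and $s$ is a section. Parts (a) and (c) are descent arguments in the spirit of modal covering theory [CR, My]. The main geometric work is in the next three theorems.

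Let $S$ be normal and noetherian, for example a field or $\mathbb Z$. Let $\mathrm{Aff}$ be the category of affine schemes smooth over $S$. An *affine square* over $U=\operatorname{Spec}A\in\mathrm{Aff}$ consists of an open subscheme $V_1=\operatorname{Spec}A_f$, an étale $U$-scheme $V_2=\operatorname{Spec}A'$ with $A/f\cong A'/f$, and $V_0=V_1\times_UV_2$. We allow $f=1$.

**Definition.** The classes $\mathcal C(U)$ of *test schemes* over $U\in\mathrm{Aff}$ are the smallest isomorphism-closed classes of affine $U$-schemes satisfying the following rules.

- **(T1)** $U\in\mathcal C(U)$.
- **(T2)** Every member of $\mathcal C(\mathbb A^1_U)$, viewed over $U$, lies in $\mathcal C(U)$.
- **(T3)** Take an affine square over $U$, members $C_i\in\mathcal C(V_i)$ for $i=0,1,2$, and closed immersions $C_0\to C_i$ over $V_0\to V_i$ for $i=1,2$. Then $\mathcal C(U)$ contains
$$C_1\sqcup_{C_0}C_2=\operatorname{Spec}\big(\mathcal O(C_1)\times_{\mathcal O(C_0)}\mathcal O(C_2)\big).$$

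Rules (T1) and (T2) alone give the affine spaces, hence Morel's test. The one gluing rule (T3) repairs it.

Let $\mathrm{Sp}(U,B)\subset\mathcal T_{/U\times B}$ be the full subcategory of spans $U\leftarrow C\to B$ with $C\in\mathcal C(U)$. We write $|-|$ for the classifying space of an $\infty$-category.

**Theorem B.** *Let $S$ be normal and noetherian.*

*(a) For $B\in\mathcal T$ and $U\in\mathrm{Aff}$, there is a natural equivalence $LB(U)\simeq|\mathrm{Sp}(U,B)|$.*

*(b) A map of sheaves is an $\mathbb A^1$-fibration if and only if it is right orthogonal to every section $U\to C$ of every test scheme $C\in\mathcal C(U)$, for all $U\in\mathrm{Aff}$.*

*(c) A morphism of $S$-schemes is an $\mathbb A^1$-covering if and only if it has the unique right lifting property against these sections in the category of $S$-schemes.*

Singular test schemes cannot be avoided.

**Theorem C.** *Let $S$ be nonempty, normal and noetherian. Put*
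$$u=1-xt,\qquad g=xy^2+uy-u^2,$$
*and let $T\subset\mathbb A^3_S$ be the open subscheme where $(1+g)(1+xg)$ is invertible. Consider the following morphisms of smooth $S$-schemes:*

1. *the inclusion of the line $\ell=\{x=0,\ y=1\}$ in $T$;*
2. *the section $(0,1,0):S\to T\setminus\{(0,1,1)\}$;*
3. *the finite flat cover $\{\varphi(a)=x\}\subset T\times\mathbb A^1_a$ of $T$, for any monic $\varphi\in\mathbb Z[a]$ of degree $d\ge2$ with $\varphi(0)=0$.*

*Each is right orthogonal to **every** $\mathbb A^1$-equivalence between smooth $S$-schemes. None is an $\mathbb A^1$-covering.*

The source in (3) is open in $\mathbb A^3_{a,y,t}$. Over a field of characteristic $p$, the choice $\varphi=a^p-a$ gives a counterexample that is a connected finite étale Galois cover.

**Theorem D.** *Let $p:X\to Y$ be a morphism of proper schemes over a field $k$ of characteristic zero. The following are equivalent.*

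1. *$p$ is an $\mathbb A^1$-covering.*
2. *$p$ is right orthogonal to the zero sections $U\to\mathbb A^1_U$, for $U\in\mathrm{Sm}_k$.*
3. *For every finitely generated field $K/k$, every $h:\mathbb P^1_K\to Y$ and every $x\in X(K)$ over $h(0)$, there is a unique lift $\mathbb P^1_K\to X$ of $h$ sending $0$ to $x$.*

*If $k$ is uncountable and algebraically closed, it suffices to take $K=k$ in (3).*

So the $\mathbb A^1$-coverings between proper complex varieties are exactly the maps with unique lifting of rational curves. This is an analogue for coverings of the Asok–Morel description [AM] of $\pi_0^{\mathbb A^1}$ of a proper scheme on fields. The proof uses resolution of singularities, and I do not know whether Theorem D holds in positive characteristic.

## 2. Formal preliminaries

The facts in this section are known; see [CR], [GW, §3.1] and [Ma1].

Let $(\mathcal L,\mathcal R)$ be the factorization system generated by the projections $\mathbb A^1_U\to U$. The class $\mathcal L$ is generated by these maps and the equivalences under composition and colimits.

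- The class $\mathcal L$ consists of $\mathbb A^1$-equivalences that are effective epimorphisms.
- It is stable under base change, since colimits are universal and each projection $\mathbb A^1\times Z\to Z$ is a colimit of generators.
- A sheaf $E$ is local exactly when $E\to *$ lies in $\mathcal R$. Hence $\eta\in\mathcal L$. If $B$ is local, then $E\to B$ lies in $\mathcal R$ exactly when $E$ is local.
- Membership in $\mathcal R$, like $n$-truncatedness, is local on the target [ABFJ, Proposition 3.6.5].
- Local objects are closed under coproducts, because open-and-closed subsets of $\mathbb A^1_U$ come from $U$.

**Lemma 2.1.** *Pullback along $\eta$ is an equivalence from local objects over $LB$ to $\mathbb A^1$-fibrations over $B$, with inverse $L$. It preserves and reflects $n$-truncatedness of the structure maps.*

*Proof.* A map $E'\to LB$ with $E'$ local is an $\mathbb A^1$-fibration, and so is its pullback to $B$. The map $\eta^*E'\to E'$ lies in $\mathcal L$, so $L\eta^*E'\simeq E'$.

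If $E\to B$ is an $\mathbb A^1$-fibration, then $E\to\eta^*LE$ is both an $\mathbb A^1$-equivalence and an $\mathbb A^1$-fibration. It is therefore an equivalence. The last claim holds because $\eta$ is an effective epimorphism. ∎

## 3. Proof of Theorem A

**(a)** By §2, $n\text{-}\mathrm{Cov}_{\mathbb A^1}(B)\simeq\mathcal I_n(LB)$. If $n=\infty$, then $LB=\Pi$. Otherwise $LB\to\Pi$ is $(n+2)$-connective, so pullback along it is an equivalence on $n$-truncated objects of the slices [Lu, Lemma 7.2.1.13].

Membership in $\mathcal R$ is local, so this equivalence restricts to $\mathcal I_n(\Pi)\simeq\mathcal I_n(LB)$. By descent and locality, $\mathcal I_n$ sends colimits to limits. Writing $\Pi$ as the colimit of the smooth schemes over it proves (a).

**(b)** Let $U$ be an affine scheme étale over $\mathbb G_{m,S}^d$. We claim that $LU$ is the sheaf of sets
$$R(W)=\operatorname{Hom}_S(W_{\rm red},U).$$
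It is a sheaf because reduction commutes with étale base change.

A map $\mathbb A^1\times W_{\rm red}\to U$ becomes constant in the $\mathbb A^1$-direction after composition to the torus. Since $U$ is étale and separated over the torus, the map itself is constant in that direction. So $R$ is local.

Now take an affine $W$ and $r\in R(W)$. Extend the composite $W_{\rm red}\to U\to\mathbb A^d_S$ to $W$. Étale morphisms have unique lifting along nil-immersions. Hence the sections of $W\times_RU\to W$ over any $W'\to W$ are the $d$-tuples of locally nilpotent functions on $W'$. Scalar multiplication contracts this sheaf onto $W$. Thus $U\to R$ is a colimit of $\mathbb A^1$-equivalences $W\times_RU\to W$, which proves the claim.

Since $\mathbb A^1=(\mathbb A^1\setminus0)\cup(\mathbb A^1\setminus1)$, affine spaces are covered by tori. So every smooth scheme is covered by schemes $U$ as above. Choose an effective epimorphism $\coprod U_j\to B$ from such schemes, and put $P=\coprod LU_j$. This is a local sheaf of sets, and $P\to LB$ is an effective epimorphism. If $S$ is reduced, then $LU_j=U_j$.

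**(c)** Let $G_\bullet$ be the Čech nerve of the effective epimorphism $P\to\Pi$. Each $G_m$ is $n$-truncated. The map $P\times_{LB}\cdots\times_{LB}P\to G_m$ is a base change of a multiple diagonal of $LB\to\Pi$, so it is $(n+1)$-connective (and an equivalence if $n=\infty$). Hence $G_\bullet$ is the levelwise $n$-truncation of the Čech nerve of $s$.

Descent gives $\mathcal I_n(\Pi)\simeq\lim_\Delta\mathcal I_n(G_\bullet)$. This is the category of $G$-modules with $M_0\in\mathcal I_n(P)$. Since $P$ is local and $0$-truncated, that condition says that $M_0$ is local and $n$-truncated. ∎

**Example 3.1.** Let $C$ be a smooth conic without rational points over a field $k$. Suppose that $LC\to\pi_0^{\mathbb A^1}C$ has a section, and let $\beta:C\to\pi_0^{\mathbb A^1}C\to LC$ be the composite.

Over a finite separable splitting field $k'$, the curve $C$ is $\mathbb A^1$-connected. So $\beta$ becomes homotopic there to the constant map at a point $c\in C(k')$. Since $B\mathbb G_m$ is local, the line bundle $\mathcal O(\Delta)$ on $C\times C$ extends to $LC\times LC$. Its pullback along $(\beta,\eta):C\to LC\times LC$ becomes $\mathcal O(c)$ over $k'$, so it has degree one. By Riemann–Roch, $C(k)\neq\emptyset$, a contradiction.

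## 4. Proof of Theorem B

We use two standard facts.

**Affine descent** [AHW, Proposition 2.3.2 and §§3.2–3.3]. Restriction identifies $\mathcal T$ with the presheaves on $\mathrm{Aff}$ that send $\emptyset$ to a point and affine squares to pullback squares.

**Quillen's Theorem B** [Qu], in its $\infty$-categorical form. Let $\mathcal A\to\mathcal B$ be a cartesian fibration whose transport functors induce equivalences on classifying spaces. Then
$$|\mathcal A\times_{\mathcal B}\mathcal B'|\simeq|\mathcal A|\times_{|\mathcal B|}|\mathcal B'|\qquad\text{for every }\mathcal B'\to\mathcal B.$$

**Lemma 4.1.**

1. *Every $C\in\mathcal C(U)$ is flat and of finite type over $U$. For $U'\to U$ in $\mathrm{Aff}$ we have $C\times_UU'\in\mathcal C(U')$. Also $C\times\mathbb A^N\in\mathcal C(U)$.*
2. *The gluing in (T3) is a pushout in $\mathcal T$.*
3. *For $C\in\mathcal C(U)$, the map $C\to U$ lies in $\mathcal L$, and $\operatorname{Hom}_S(C,X)=\operatorname{Map}_{\mathcal T}(C,X)$ for every $S$-scheme $X$.*

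*Proof.* (1) We induct on the construction. In (T3) there is an exact sequence
$$0\to\mathcal O(C)\to\mathcal O(C_1)\times\mathcal O(C_2)\to\mathcal O(C_0)\to0.$$
The last two terms are flat over $\mathcal O(U)$. So the first is flat, and the sequence stays exact after base change. The middle ring is finite over $\mathcal O(C)$, so $C$ is of finite type by the Artin–Tate lemma. The claim about $C\times\mathbb A^N$ follows from base change and (T2).

(2) The scheme $C$ is the union of the closed subschemes $C_1$ and $C_2$, whose intersection is $C_0$. A connected smooth $S$-scheme is integral, because $S$ is normal. So any map from it to $C$ factors through $C_1$ or $C_2$. Thus the sheaf $C$ is the union of two subobjects, and hence is their pushout over their intersection.

(3) Both claims follow by induction from (2), since the gluing is also a pushout of schemes [St, Tag 0E25]. ∎

We identify a span with its middle term. By (3), it makes sense to call a morphism of spans a closed immersion. For a span $z$, the product $z\times\mathbb A^N$ is a span through its projection to $z$. All functors and natural maps in the next two lemmas are formed from finite limits and colimits in slices of $\mathcal T$.

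For $x,y\in\mathrm{Sp}(U,B)$, let $\mathrm{Cosp}(x,y)$ be the $\infty$-category of diagrams $x\to z\leftarrow y$ in $\mathrm{Sp}(U,B)$.

**Lemma 4.2.** *Every morphism $i:y\to y'$ induces an equivalence $|\mathrm{Cosp}(x,y')|\to|\mathrm{Cosp}(x,y)|$.*

*Proof.* First let $i$ be a closed immersion, and choose a closed $U$-immersion $e:y'\to\mathbb A^N_U$. Given a cospan $x\xrightarrow{a}z\xleftarrow{b}y$, make $z\times\mathbb A^N$ a cospan using $(a,0)$ and $(b,ei)$. The latter map is a closed immersion. So (T3), for the trivial square, gives a functor
$$J:\mathrm{Cosp}(x,y)\to\mathrm{Cosp}(x,y'),\qquad J(z)=(z\times\mathbb A^N)\sqcup_yy'.$$
There are natural maps $z\leftarrow z\times\mathbb A^N\to i^*J(z)$ in $\mathrm{Cosp}(x,y)$, and $J(i^*z')\to z'$ in $\mathrm{Cosp}(x,y')$. Hence $|J|$ is inverse to $|i^*|$.

A general $i$ factors as a closed immersion $y\to y'\times\mathbb A^N$ followed by the projection. The projection has a section that is a closed immersion, so we conclude by two-out-of-three. ∎

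Put $\Phi B(U)=|\mathrm{Sp}(U,B)|$. Base change makes $\Phi B$ a presheaf on $\mathrm{Aff}$. The spans with $C=U$ form the space $B(U)$, which gives a natural map $B\to\Phi B$.

**Lemma 4.3.** *$\Phi B$ is a local sheaf.*

*Proof.* Clearly $\Phi B(\emptyset)$ is a point. By (T2), the base change functor $\mathrm{Sp}(U,B)\to\mathrm{Sp}(\mathbb A^1_U,B)$ has a left adjoint. So $\Phi B$ is $\mathbb A^1$-invariant.

Fix an affine square over $U$. Write $\mathcal S=\mathrm{Sp}(U,B)$ and $\mathcal S_i=\mathrm{Sp}(V_i,B)$, and let $r$ denote base change to $V_0$. Let $\mathcal D$ be the $\infty$-category of triples
$$d=(c_1\in\mathcal S_1,\ \ c_2\in\mathcal S_2,\ \ rc_1\to z\leftarrow rc_2\text{ in }\mathcal S_0).$$

*Step 1: $|\mathcal D|\simeq|\mathcal S_1|\times_{|\mathcal S_0|}|\mathcal S_2|$.* The category of all cospans in $\mathcal S_0$ is a cartesian fibration over $\mathcal S_0\times\mathcal S_0$. By Lemma 4.2, Quillen's Theorem B applies to it. Its classifying space is $|\mathcal S_0|$, because the constant diagram functor has a left adjoint. Its pullback to $\mathcal S_1\times\mathcal S_2$ is $\mathcal D$, which proves the claim.

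*Step 2.* Let $\mathcal D'\subset\mathcal D$ be the full subcategory where both maps $rc_i\to z$ are closed immersions. We show that $|\mathcal D'|\simeq|\mathcal D|$.

Given $d\in\mathcal D$, choose closed $V_0$-immersions $rc_i\to\mathbb A^M_{V_0}$. They define an object $d^\sharp=(c_1,c_2,z\times\mathbb A^M)$ of $\mathcal D'$ over $d$. For any $d'\to d$ with $d'\in\mathcal D'$, the componentwise fibre product
$$d'\times_dd^\sharp=(c_1',c_2',z'\times\mathbb A^M)$$
lies in $\mathcal D'$. The natural maps $d'\leftarrow d'\times_dd^\sharp\to d^\sharp$ contract the comma category $\mathcal D'_{/d}$. Quillen's Theorem A now gives the claim.

*Step 3.* Base change defines a functor $\rho:\mathcal S\to\mathcal D'$, $c\mapsto(c_{V_1},c_{V_2},c_{V_0})$. By Steps 1 and 2, it remains to show that $|\rho|$ is an equivalence.

Fix a closed $U$-immersion $e:V_0\to\mathbb A^N_U$, and write $c^+=c\times\mathbb A^N$. The projection $rc_i\to c_i$ together with $e$ defines a closed immersion $rc_i\to c_i^+$, natural in $c_i$. For $d\in\mathcal D'$, put
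$$\gamma(d)=\big(c_1^+\sqcup_{rc_1}z\big)\sqcup_{rc_2}c_2^+ .$$
The inner pushout lies in $\mathcal C(V_1)$, by (T3) with $f=1$ and the étale map $V_0\to V_1$. The outer pushout then lies in $\mathcal C(U)$, by (T3) for the given square. By Lemma 4.1(2) it maps naturally to $B$. So $\gamma$ is a functor $\mathcal D'\to\mathcal S$.

The projections give a natural map $\gamma\rho(c)\to c$. For the other composite, set
$$d^+=\big(c_1^+,\ c_2^+,\ (rc_1)^+\sqcup_{rc_1}z\sqcup_{rc_2}(rc_2)^+\big)\in\mathcal D',$$
where $rc_i\to(rc_i)^+$ is the graph of $e$. The projections give a natural map $d^+\to d$. The three components of $d^+$ map compatibly to $\gamma(d)$, which gives a natural map $d^+\to\rho\gamma(d)$. Hence $|\gamma|$ is inverse to $|\rho|$. ∎

**Proof of Theorem B(a).** By Lemma 4.3, it suffices to show that $B\to\Phi B$ is an $\mathbb A^1$-equivalence.

Let $\mathcal J$ be the $\infty$-category of all spans $U\leftarrow C\to B$ with $U\in\mathrm{Aff}$ and $C\in\mathcal C(U)$. Its morphisms are commutative diagrams that are the identity on $B$. We compute two colimits of presheaves at $W\in\mathrm{Aff}$.

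- The space $(\operatorname{colim}_{\mathcal J}U)(W)$ is the classifying space of the category of spans equipped with a map $W\to U$. The subcategory $\mathrm{Sp}(W,B)$, where this map is the identity, is coreflective by base change. So $\operatorname{colim}_{\mathcal J}U\simeq\Phi B$.
- The space $(\operatorname{colim}_{\mathcal J}C)(W)$ is the classifying space of the category of spans equipped with a map $W\to C$. The subcategory $B(W)$, where $W=C=U$, is coreflective. So $B\simeq\operatorname{colim}_{\mathcal J}C$.

Under these identifications, $B\to\Phi B$ is the colimit of the maps $C\to U$. These are $\mathbb A^1$-equivalences by Lemma 4.1(3). ∎

**Proof of Theorem B(b) and (c).** Sections of test schemes are $\mathbb A^1$-equivalences, so the condition is necessary.

Conversely, suppose $p:E\to B$ satisfies it, and let $\mathcal W$ be the class of maps left orthogonal to $p$. This class is closed under colimits and composition. If $\alpha$ and $\beta\alpha$ lie in $\mathcal W$, so does $\beta$. Since $\mathcal W$ contains the zero sections over affine schemes, it contains the projections, and hence $\mathcal L$.

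Let $C'\to C$ be a $U$-morphism between members of $\mathcal C(U)$. Factor it through its graph:
$$C'\to C'\times_UC\to C.$$
The second map is a base change of $C'\to U$, so it lies in $\mathcal L$. Write the sheaf $C'$ as a colimit of objects $W\in\mathrm{Aff}$. The first map is then a colimit of sections $W\to W\times_UC$ of test schemes. So $C'\to C$ lies in $\mathcal W$.

The functor $\mathrm{Sp}(U,E)\to\mathrm{Sp}(U,B)$ is a right fibration with fibre $\operatorname{Map}_{/B}(C,E)$ over $C$. We have just shown that its transport maps are equivalences. Applying Quillen's Theorem B to $B(U)\to\mathrm{Sp}(U,B)$ gives
$$E\simeq B\times_{\Phi B}\Phi E.$$
Thus $p$ is a base change of a map between local objects, so it is an $\mathbb A^1$-fibration. This proves (b). Part (c) follows from (b) and Lemma 4.1(3). ∎

## 5. Proof of Theorem C

The surface $g=0$ is a variant of the one in [BHS, Construction 4.3]. The double mapping cylinder below follows [GW, §3.2].

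### The maps are not coverings

Put $\xi(w)=(1-w)/w^2$, so that $\xi w^2+w-1=0$. Let $V_1=\mathbb G_m\subset\mathbb A^1_x$, and let $V_2\subset\mathbb A^1_w$ be the locus where $w(w-2)$ is invertible.

Since $\xi'=(w-2)/w^3$, the map $\xi:V_2\to\mathbb A^1_x$ is étale. Its fibre over $x=0$ is the section $w=1$. With $V_0=V_1\times_{\mathbb A^1}V_2$ we therefore have a Nisnevich square. Define maps from $V_1$, $V_2$ and $V_0\times\mathbb A^1$ to $\mathbb A^3_{x,y,t}$ by
$$h_1(x)=(x,0,1/x),\qquad h_2(w)=(\xi,w,0),\qquad H(w,s)=(\xi,\,(1-s)w,\,s/\xi).$$

Along $H$ we have $u=1-s$ and $g=(1-s)^2(\xi w^2+w-1)=0$. Likewise $g=0$ along $h_1$ and $h_2$. All three maps avoid $(0,1,1)$. Moreover $H(w,0)=h_2(w)$ and $H(w,1)=h_1(\xi(w))$. They therefore define a map
$$M=V_2\sqcup_{V_0}(V_0\times\mathbb A^1)\sqcup_{V_0}V_1\longrightarrow T\setminus\{(0,1,1)\},$$
where the colimit is taken in $\mathcal T$.

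Collapsing the cylinder is an $\mathbb A^1$-equivalence $M\to V_2\sqcup_{V_0}V_1=\mathbb A^1$. Hence the section $S\to M$ given by $w=1$ is an $\mathbb A^1$-equivalence. It maps to $(0,1,0)$, which lifts in all three cases (take $a=0$ in case 3).

The map on $M$ does not lift. In cases 1 and 2, $h_1$ does not factor through $\ell$. In case 3, a lift of $h_1$ would give a Laurent polynomial $a(x)$ over a residue field of $S$ with $\varphi(a(x))=x$. This is impossible, since a pole of $\varphi(a(x))$ at infinity has order divisible by $d$.

### Orthogonality

Let $f:U\to V$ be an $\mathbb A^1$-equivalence of smooth schemes, and fix a map $V\to T$.

Local objects are closed under coproducts. So $f$ induces a bijection on connected components and restricts to $\mathbb A^1$-equivalences between them. We may thus assume that $U$ and $V$ are connected, hence integral and normal.

For a reduced ring $A$, the units of $A[s]$ and the elements of $A[s]$ integral over $A$ all lie in $A$. So schemes finite over a split torus are local, and
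$$f^*:R(V)\to R(U)\text{ is bijective for every }R\text{ finite over some }\mathbb G_m^r.\tag{5.1}$$
In particular $f^*$ is bijective on units. Since $1+g$ is a unit, $g=0$ on $V$ if and only if $g=0$ on $U$.

We also have the following fact:
$$\text{if }g=0\text{ and }u\ne0\text{ in }\mathcal O(V),\text{ then }w=y/u\text{ is a unit on }V\text{ and }x=\xi(w).\tag{5.2}$$
Indeed, $xw^2+w-1=0$ in the function field. By normality, $w$ is regular where $x$ is invertible. It is also regular where $u$ is invertible, and these two open sets cover $V$. Finally $w(xw+1)=1$.

*Case 1.* Suppose $U$ maps to $\ell$. Then $g=0$ and $u=1$ on $U$, so (5.2) applies on $V$. Since $f^*w=1$, we get $w=1$. Hence $x=0$ and $y=u=1$ on $V$. So $V\to T$ factors through $\ell$, necessarily uniquely.

*Case 2.* By case 1, $V$ maps to $\ell\setminus\{(0,1,1)\}$. The unit $1-t$ pulls back to $1$ on $U$, so $t=0$ on $V$.

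*Case 3.* We must show that $f^*$ is bijective on solutions $a$ of $\varphi(a)=x$.

Suppose $g=0$ on $V$. If $u=0$, then $x$ is a unit. Otherwise (5.2) applies. In either case $x=\psi(w)$ for a unit $w$ on $V$ and a Laurent polynomial $\psi$. Apply (5.1) to $\mathbb G_m$ and to the finite $\mathbb G_m$-scheme $\{\varphi(a)=\psi(w)\}$, and compare the fibres over $w$.

Suppose $g\neq0$ on $V$, and hence on $U$. Put $e=xg$. On both schemes, $a\mapsto b=ga$ is a bijection onto the solutions of
$$g^d\varphi(b/g)=g^{d-1}e.$$
For surjectivity, note that $b/g$ is a root of the monic polynomial $\varphi-x$, so it is regular by normality. The displayed equation is monic in $b$ with coefficients in $\mathbb Z[g,e]$. It therefore defines a finite scheme over the torus with coordinates $1+g$ and $1+e$. We conclude by (5.1) as before. ∎

## 6. Proof of Theorem D

The implication (1)⇒(2) is clear. For (2)⇒(3), spread out $K$ to a smooth variety to get unique lifts over $\mathbb A^1_K$. These extend uniquely to $\mathbb P^1_K$ by properness.

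For the last sentence of the theorem, suppose (3) holds for $K=k$, with $k$ uncountable and algebraically closed. The morphism $p$ is defined over a finitely generated field $k_0\subset k$. A lifting problem over any $K$, together with any two solutions, is defined over a finitely generated extension $K_0$ of $k_0$. Embed $K_0$ in $k$ over $k_0$. Uniqueness follows at once. The unique solution over $k$ is invariant under $\operatorname{Aut}(k/K_0)$, so its graph descends to the fixed field $K_0$. This gives existence.

It remains to prove (3)⇒(1). We show that the groupoid of all presheaves with this lifting property is a birational invariant, and use it as a local classifying object.

### Setup

Let $\mathcal E$ be the category of integral $k$-schemes that are smooth, separated and of finite type over some finitely generated extension of $k$, with all $k$-morphisms. Write $\epsilon_V$ for the generic point of $V\in\mathcal E$. A *field point* is a point with values in a finitely generated extension of $k$. A *tower* is a composite of blow-ups in smooth, nowhere dense centres. We use two facts about towers.

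**(H)** If $V\in\mathcal E$ and $Z\to V$ is proper, every section over $\epsilon_V$ extends to a $V$-morphism $V'\to Z$ for some tower $V'\to V$. This is Hironaka's elimination of indeterminacy [Hi].

**(R)** If $V'\to V$ is a tower and $a\in V(K)$, then $V'_a(K)$ is nonempty, and any two of its elements are joined by a chain of $K$-morphisms $\mathbb P^1_K\to V'_a$.

To see (R), note that the fibres of a single blow-up over field points are projective spaces. So field points lift, maps from $\mathbb P^1_K$ lift by properness, and two lifts of one point are joined by a line. Now induct on the length of the tower.

For a proper $k$-scheme $W$, let $\mathcal N(W)$ be the category of presheaves of sets $F$ on $\mathcal E_{/W}$ satisfying two conditions.

- **(N1)** $F(V)\to F(\epsilon_V)$ is bijective for every $V\to W$.
- **(N2)** For every $\mathbb A^1_K\to W$, restriction from $\mathbb A^1_K$ to its origin is bijective.

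We only allow values of cardinality at most $|k|$, so that $\mathcal N(W)$ is essentially small. Restriction makes $\mathcal N$ a contravariant functor of $W$. We write $\sigma(a)$ for the restriction of a section $\sigma$ to a field point $a$.

By (N1) and (N2), $F$ inverts the zero section $V\to\mathbb A^1_V$ for every $V\in\mathcal E$ and every $\mathbb A^1_V\to W$. Using affine charts we obtain:

**(P)** For every $\mathbb P^r_K\to W$ and $a\in\mathbb P^r(K)$, the restriction $F(\mathbb P^r_K)\to F(a)$ is bijective.

**Lemma 6.1.** *If (3) holds, then $F_X(V)=\operatorname{Hom}_Y(V,X)$ defines an object of $\mathcal N(Y)$.*

*Proof.* Condition (N2) follows from (3) and properness. Injectivity in (N1) follows from separatedness.

For surjectivity, take a lift of $\epsilon_V$, and let $\Gamma\subset V\times_YX$ be the closure of its graph. By (H), some tower $V'\to V$ surjects onto $\Gamma$. Uniqueness in (3) shows that every $\mathbb P^1_K$ in a fibre of $p$ is constant. Apply (R) over all finite extensions of the residue field of a point $a\in V$. It shows that $V'_a$ maps to a single point of $\Gamma$. So $\Gamma\to V$ is proper, birational and quasi-finite. As $V$ is normal, it is an isomorphism. ∎

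**Proposition 6.2.** *For a birational morphism $b:W'\to W$ of smooth proper varieties, $b^*:\mathcal N(W)\to\mathcal N(W')$ is an equivalence.*

*Proof.* By (H), there are birational morphisms $b_1$ and $b_2$ such that $bb_1$ and $b_1b_2$ are towers. If the result holds for towers, then $b_1^*$ has both a left and a right inverse, and so $b^*$ is an equivalence. We may thus assume that $b$ is the blow-up of a smooth centre $Z$.

Let $F'\in\mathcal N(W')$, and let $F=b_*F'$, where $b_*$ is the right adjoint of $b^*$ on presheaves. An element of $F(V)$ is a compatible family of elements $\sigma_c\in F'(D)$, indexed by the maps
$$c=(c_1,c_2):D\to V\times_WW',\qquad D\in\mathcal E.$$
For a field point $w$ of $W$, the fibre $W'_w$ is a projective space, and $F(w)=F'(W'_w)$. By (P), the map $F(w)\to F'(w')$ is bijective for each lift $w'$ of $w$.

We claim that $F$ satisfies (N1). Fix $v:V\to W$. By (H), there is a tower $\pi:V'\to V$ and a lift $v':V'\to W'$ of $v\pi$. By the previous paragraph, $F(\epsilon_V)\cong F'(V')$. So we must show that each $\sigma\in F'(V')$ extends to a unique compatible family.

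For $a\in V(K)$, choose $a'\in V'_a(K)$. Let $s_a\in F'(W'_{va})$ be the unique element with $s_a(v'a')=\sigma(a')$. This does not depend on $a'$. Indeed, on any $\mathbb P^1_K\to V'_a$, the pullbacks of $s_a$ and $\sigma$ agree at all $K$-points if they agree at one, by (P). Now apply (R).

Any compatible family extending $\sigma$ must satisfy
$$\sigma_c(t)=s_{c_1t}(c_2t)\quad\text{for every field point }t\text{ of }D.\tag{6.1}$$
Taking $t=\epsilon_D$ proves uniqueness.

For existence, use (N1) for $F'$ to define $\sigma_c$ by (6.1) at $t=\epsilon_D$. Then $\sigma_{(\pi,v')}=\sigma$. It suffices to prove (6.1) for all $t$, since compatibility under a map $D_1\to D$ can then be checked at $\epsilon_{D_1}$.

By (R) and (H), we may replace $D$ by a tower over it and assume that $c_1$ lifts to $c_1':D\to V'$. Put $c_2'=v'c_1'$. By the definition of $s$,
$$(c_1'^*\sigma)(t)=s_{c_1t}(c_2't)\quad\text{for all }t.\tag{6.2}$$
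There are two cases.

- Suppose $D\to W$ does not factor through $Z$. Then $c_2$ and $c_2'$ agree on a dense open set, so they are equal. Thus $\sigma_c=c_1'^*\sigma$, and (6.1) is (6.2).
- Suppose it does. Then $Q=D\times_WW'$ is a projective bundle over $D$, with sections $c_2$ and $c_2'$. By (N1) and (P), there is a unique $\theta\in F'(Q)$ with $c_2'^*\theta=c_1'^*\sigma$. By (6.2), its restriction to each fibre $Q_t$ is $s_{c_1t}$. Hence $c_2^*\theta$ has the values required by (6.1) at every $t$, and it equals $\sigma_c$.

This proves (N1) for $F$.

The counit $b^*F\to F'$ is bijective at field points, so it is an isomorphism by (N1). Every map $\mathbb A^1_K\to W$ lifts to $W'$, so (N2) for $F'$ gives (N2) for $F$. Finally, for $G\in\mathcal N(W)$, the unit $G\to b_*b^*G$ is bijective at field points by (P). So it is an isomorphism too. ∎

The next lemma is known; see [Ma2, Theorem 2.2.2] and the references there. The argument for $\mathbb A^1$-invariance is Colliot-Thélène's [KS, Appendix A].

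**Lemma 6.3.** *A presheaf of spaces $\mathcal Z$ on smooth separated $k$-schemes of finite type is a local sheaf if it sends finite disjoint unions to products and inverts dense open immersions.*

*Proof.* In a Nisnevich square over a connected scheme, either both open immersions are dense or the étale map is an isomorphism. So $\mathcal Z$ is a sheaf.

Let $N$ be the blow-up of $\mathbb A^2$ at the origin. The projection $q:N\to\mathbb P^1$ has the exceptional curve $j:\mathbb P^1\to N$ as a section. Let $j_0$ be the constant map with value $j(0)$. The maps $j$ and $j_0$ agree after composition with $N\to\mathbb A^2$, and $\mathcal Z(U\times-)$ inverts that morphism.

So $\mathcal Z(U\times-)$ sends $qj=\mathrm{id}$ and the constant map $qj_0$ to homotopic maps. Hence $\mathcal Z(U)\simeq\mathcal Z(\mathbb P^1_U)\simeq\mathcal Z(\mathbb A^1_U)$. ∎

### Proof of (3)⇒(1)

Let $U$ be a connected smooth separated variety. By Nagata and Hironaka, its smooth proper compactifications $\bar U$ form a cofiltered system, and every morphism from $U$ to a proper scheme extends to one of them. Define filtered colimits of groupoids
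$$\mathcal Y(U)=\operatorname*{colim}_{\bar U}\mathcal N(\bar U)^{\simeq},\qquad \mathcal X(U)=\operatorname*{colim}_{\bar U}\{(F,\sigma):F\in\mathcal N(\bar U),\ \sigma\in F(\bar U)\}^{\simeq}.$$
They are functorial in $U$, because extensions to compactifications are unique. Extend them to disconnected $U$ by products.

By Proposition 6.2 and (N1), all transition functors are equivalences. A compactification of $U$ is also a compactification of any dense open subset of $U$. So $\mathcal X$ and $\mathcal Y$ invert dense open immersions, and they are local by Lemma 6.3.

Using Lemma 6.1, define $Y\to\mathcal Y$ by $y\mapsto\bar y^*F_X$, where a bar denotes extension to a compactification. Define $X\to\mathcal X$ by $x\mapsto((p\bar x)^*F_X,\bar x)$. These maps commute with $p$ and the forgetful map $\mathcal X\to\mathcal Y$.

The homotopy fibre of $\mathcal X(U)\to\mathcal Y(U)$ over the image of $y\in Y(U)$ is
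$$F_X(\bar U)=F_X(U)=\operatorname{Hom}_Y(U,X).$$
Hence $X\simeq Y\times_{\mathcal Y}\mathcal X$. So $p$ is a base change of a map between local objects, and it is an $\mathbb A^1$-covering. ∎
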